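\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\s}{\mathfrak s}

\begin{document}

\title{\bf Mirror Options with Arbitrary Payoffs\\ and a Limited Number of Mirrorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holder of a mirror option may reverse the direction in which the payoff
responds to the underlying. Manzano priced these contracts for monotonic
payoffs and found that one reversal is then worth as much as any number of
them. We treat every measurable payoff of polynomial growth in the same
Black--Scholes market. If $V_M$ is the price with at most $M$ reversals, we
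prove that $M^2(V_\infty-V_M)$ converges to a finite limit, which we identify
through an integral equation on the zero set of the option's delta. Away from
the critical volatility, the limit is positive exactly when the payoff is not
monotonic. No smoothness of the payoff and no nondegeneracy of the free
boundary are assumed. We construct asymptotically optimal strategies and
compute the limit for the short-dated straddle.
\end{abstract}

\section{Introduction}

Several derivatives let their holder change position during the life of the
contract. Passport options are the best known example \cite{APW}. Every such
change forces the issuer to rebalance, so it is natural to cap the number of
changes, and one then needs to know how the cap affects the price.

For mirror options this question was raised by Manzano \cite{Manzano}. His two
theorems give the price for a monotonic payoff and show that it is the same for
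every cap $M\ge1$. For other payoffs, such as the straddle, he points to a free
boundary problem to be solved numerically. Our aim is to determine how the price
depends on a large cap for all payoffs.

\subsection{What does a cap on mirrorings cost?}

Let $V_M$ be the price with at most $M$ mirrorings and $V_\infty$ the price
without a cap. We will prove that
\begin{equation}
V_\infty-V_M=e^{-rT}\,\frac{|r-\delta-\sigma^2/2|}{12\,\sigma}\,\frac{y}{M^2}
+o(M^{-2}),\label{intro}
\end{equation}
where $y$ is obtained from the uncapped price by solving one integral equation
that does not involve $M$. The number $y$ vanishes only for monotonic payoffs.
Thus the cases found in \cite{Manzano}, monotonic payoffs and the critical
volatility $\sigma^2=2(r-\delta)$, are the only ones in which finitely many
mirrorings give the full value.

The equation for $V_\infty$ is not new. It is that of the $\kappa$-ignorance
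expectation of Chen and Epstein \cite{CE}, which was solved explicitly for
certain non-monotonic payoffs in \cite{CLQX}. Trading restrictions for passport
options were expressed as layers of free boundary problems in \cite{APW}. For
two-mode switching with constant positive costs, Hamad\`ene and Jeanblanc
\cite{HJ} bound the effect of a cap by $O(1/M)$; see also the discussion in
\cite{DHP}. Our problem has no costs to restrain the number of switches.
The use of a narrow inaction band is familiar from work on small fixed costs
\cite{Dixit,CRT} and on discrete hedging \cite{GL}, and we borrow it. A cap that
must hold on every path also requires rationing, and our treatment of this is
modelled on liquidation problems \cite{AJK}. To our knowledge, neither the
order nor the constant in (\ref{intro}) has been obtained before.

Section \ref{defining} describes the contract, and section \ref{valuating}
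expresses the holder's loss in terms of the uncapped price. Section \ref{zeros}
controls the set where mirroring is desirable. Section \ref{bounding} proves a
bound of order $M^{-2}$. Section \ref{finiteM} proves (\ref{intro}) and treats
the straddle, and section \ref{conclusions} lists what remains open.

\section{Defining the contract}\label{defining}

The interest rate $r$, dividend rate $\delta$ and volatility $\sigma>0$ are
constant. Under the risk neutral measure,
\[
d\log S_t=m\,dt+\sigma\,dW_t,\qquad m=r-\delta-\sigma^2/2 .
\]
The mirror path $S^*$ starts at $S_0$ and satisfies $d\log S^*=\pm\, d\log S$.
The sign is initially $+$ and changes at each mirroring. The option pays
$f(S^*_T)$. We assume only that $f$ is Borel and bounded by a polynomial in $S$
and $1/S$.

Put $X=\sigma^{-1}\log S^*$, $x_0=X_0$, $g(x)=f(e^{\sigma x})$ and
$k=|m|/\sigma$. If $k=0$, mirrorings do not affect the law of $X$, so we assume
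$k>0$. Then
\[
dX_t=k\,a_t\,dt+dB^a_t ,
\]
where $B^a$ is a Brownian motion and the {\em direction} $a_t=\pm1$ changes at
each mirroring. By induction on the mirroring dates, the real path and the
mirror path carry the same information. We therefore work on the path space of
$X$, with its usual augmented filtration $(\mathcal F_t)$.

\begin{definition}
A strategy is an adapted right-continuous process $a$ with values $\pm1$ and
finitely many jumps, called mirrorings. A change of the initial direction counts
as a mirroring. Let $P^a$ be the corresponding law of $X$. Then $V_M$ is the
supremum of $e^{-rT}E^a g(X_T)$ over strategies with at most $M$ mirrorings
almost surely, and $V_\infty$ is the supremum over all strategies.
\end{definition}

After multiplying $f$ by a constant we have $|g|\le\Phi$, where
$\Phi(x)=e^{\beta|x|}$ for some $\beta\ge0$. We write $\tau=T-t$. Positive
constants $C,c_0$ may change from line to line. Unless otherwise stated they
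depend only on upper bounds for $k,T,\beta$ and on the exponents in the estimate
at hand. We often use a consequence of Girsanov's theorem: for laws starting at
$x$ with drift bounded by $k$, their mutual densities and
$\sup_s\Phi(X_s)/\Phi(x)$ have uniformly bounded moments of every order.

\section{Valuating the uncapped option}\label{valuating}

Let $\HH_\tau$ be the semigroup of standard Brownian motion. The next lemma
collects standard facts.

\begin{lemma}\label{pde}
There is a classical solution of
\begin{equation}
u_t+\tfrac12u_{xx}+k|u_x|=0\quad(t<T),\qquad
|u-\HH_\tau g|\le Ck\Phi\sqrt\tau.\label{hjb}
\end{equation}
Its derivative $p=u_x$ satisfies, for $|x'-x|\le\sqrt\tau$,
\begin{equation}
|p|\le C\Phi\tau^{-1/2},\quad |p_x|\le C\Phi\tau^{-1},\quad
|p_x(t,x')-p_x(t,x)|\le C\Phi(x)\tau^{-5/4}|x'-x|^{1/2}.\label{reg}
\end{equation}
Let $P_{t,x}$ be the law of $dX=b(s,X)\,ds+dB$, $X_t=x$, where $b=k\sgn p$.
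Under this law $Z_s=p(s,X_s)$ is a martingale on $[t,T)$, and $dZ=p_x\,dB$.
For every strategy started at $(t,x)$,
\begin{equation}
\ell(a):=u(t,x)-E^a g(X_T)=2k\,E^a\LL(a),\qquad
\LL(a):=\int_t^T(a_sZ_s)^-ds .\label{loss}
\end{equation}
\end{lemma}

{\bf Proof.} The equation
\[
p(t)=\partial_x\HH_{T-t}g+k\int_t^T\partial_x\HH_{s-t}|p(s)|\,ds
\]
is a contraction for the norm $\sup e^{-D\tau}\sqrt\tau|p|/\Phi$ when $D$ is
large. Define $u$ by the same formula without $\partial_x$. Interior
$W^{1,2}_q$ estimates followed by Schauder estimates \cite{LSU}, on cylinders of
radius comparable to $\sqrt\tau$, give (\ref{hjb}) and (\ref{reg}).
Differentiating (\ref{hjb}) gives
\begin{equation}
p_t+\tfrac12p_{xx}+b\,p_x=0,\label{lin}
\end{equation}
so $p\in W^{1,2}_{q,\rm loc}$ for all $q<\infty$. The It\^o--Krylov formula
\cite{Krylov} gives $dZ=p_x\,dB$, which is a true martingale by (\ref{reg}).
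Under $P^a$ we have $du(s,X_s)=-2k(a_sZ_s)^-ds+Z_s\,dB^a_s$. Finally
$u(s,X_s)\to g(X_T)$ in $L^2$ of Wiener measure by (\ref{hjb}), hence in
$L^1(P^a)$. This proves (\ref{loss}). $\blacksquare$

\medskip
Thus the holder loses value whenever the direction differs from the sign of $Z$.
Write $P=P_{0,x_0}$ and $\Gamma^a=dP^a/dP$. Expectations without a superscript
refer to $P$, or to $P_{t,x}$ when a starting point is specified. By Aronson's
theorem for bounded drifts \cite{Aronson}, $P_{t,x}$ has a positive transition
density $\varrho$, locally H\"older continuous with uniform constants, and
\begin{equation}
\varrho(t,x;s,z)\le C(s-t)^{-1/2}e^{-c_0(z-x)^2/(s-t)} .\label{gauss}
\end{equation}

\begin{lemma}\label{density}
Suppose $g$ is not almost everywhere constant. If $\ell(a^j)\to0$, then
$\Gamma^{a^j}\to1$ in $L^1(P)$.
\end{lemma}

{\bf Proof.} We use two known facts about equation (\ref{lin}) with bounded
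measurable $b$. First, the zeros of $p(t,\cdot)$ are locally finite unless
$p(t,\cdot)\equiv0$ \cite{HuangJiang}. Second, if a solution of at most Gaussian
growth vanishes identically at time $t$, it does so on $[t,T)$; this is backward
uniqueness \cite{WuZhang}. In that case $g$ would be constant. Hence $Z_t\ne0$
almost surely for each $t>0$.

Now $(E\LL^{1/2})^2\le E[\Gamma\LL]\,E[\Gamma^{-1}]$ shows that
$\LL(a^j)\to0$ in probability. Therefore $ka^j_t\to b(t,X_t)$ in
$dt\otimes P$-measure. Girsanov's formula gives $\Gamma^{a^j}\to1$ in
probability, and these densities are bounded in $L^2$. $\blacksquare$

\section{Counting the zeros of the delta}\label{zeros}

For a rough payoff, $p$ can have many zeros, and some can be degenerate. We show
that only a few of them matter. Particle arguments for zeros of parabolic
equations appear in \cite{EW}, and diffusions confined to a nodal domain are used
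in \cite{Steinerberger}. We combine these ideas with the Karlin--McGregor formula.

Fix $t<T$ and a level $|c|\le1$, and put $q=p-c$. A {\em nodal interval} is a
component of $\{q(t,\cdot)\ne0\}$.

\begin{lemma}\label{collide}
If $x_1<\dots<x_n$ lie in distinct nodal intervals and within $3\sqrt\tau$ of
$x$, then
\[
\prod_{i=1}^n|q(t,x_i)|\le C_n\Big(\frac{\Phi(x)}{\sqrt\tau}\Big)^n
\Big(\frac{x_n-x_1}{\sqrt\tau}\Big)^{n(n-1)/4}.
\]
\end{lemma}

{\bf Proof.} Let $t'=t+\tau/2$ and take independent paths $X^i$ with laws
$P_{t,x_i}$. Let $F_i$ be the event that $q(s,X^i_s)\neq0$ throughout $[t,t']$.
Optional stopping gives $|q(t,x_i)|=E[|q(t',X^i_{t'})|;F_i]$.

On $\bigcap F_i$ no two paths meet. Indeed, suppose two of them do, and regard
them as fixed curves. Then $q$ has the same sign on both, say positive. There is
a zero $z$ of $q(t,\cdot)$ between their starting points. A diffusion with law
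$P_{t,z}$ must hit one of the curves by their meeting time. Optional stopping
gives $q(t,z)>0$, a contradiction.

By Girsanov's theorem, Cauchy--Schwarz and (\ref{reg}), the product is at most
$(C\Phi(x)/\sqrt\tau)^n\Pi^{1/2}$. Here $\Pi$ is the probability that independent
Brownian motions from $x_1,\dots,x_n$ do not meet for a time $\tau/2$. If
$\varphi$ is the centred Gaussian density of variance $\tau/2$, then \cite{KM}
\[
\Pi=\int_{z_1<\dots<z_n}\det[\varphi(z_j-x_i)]\,dz .
\]
Replace row $i$ by its divided difference at $x_1,\dots,x_i$. This extracts the
factor $\prod_{i<j}(x_j-x_i)$. The new entries in row $i$ are averages of
translates of $\pm\varphi^{(i-1)}/(i-1)!$, so their $L^1$ norms are at most
$C_n\tau^{-(i-1)/2}$. Hence $\Pi\le C_n((x_n-x_1)/\sqrt\tau)^{n(n-1)/2}$.
$\blacksquare$

\medskip
Define the {\em slope} $\s(z)$ of a zero $z$ of $q(t,\cdot)$ as the supremum of
$|q(t,z')|/|z'-z|$ over points $z'$ with $|z'-z|\le\sqrt\tau$ that lie in a nodal
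interval with endpoint $z$. It is $0$ if there are no such points. Note that
$\s(z)\ge|p_x(t,z)|$.

\begin{lemma}\label{slopes}
For $0<\theta\le1$, $0\le\nu\le1$, $0<v\le T$ and $c_1>0$, uniformly in $|c|\le1$,
\[
\sum_{q(t,z)=0}\s(z)^\theta\,\Phi(z)^\nu\,\frac{e^{-c_1(z-x)^2/v}}{\sqrt v}
\le C\,\Phi(x)^{\theta+\nu}\,\tau^{-\theta}\big(v^{-1/2}+\tau^{-1/2}\big),
\]
where $C$ also depends on $c_1$.
\end{lemma}

{\bf Proof.} It suffices to show that
\begin{equation}
\sum_{|z-x|\le\sqrt\tau}\s(z)^\theta\le C(\Phi(x)/\tau)^\theta.\label{local}
\end{equation}
One then covers the line by intervals of length $\sqrt\tau$ and absorbs
$\Phi(z)/\Phi(x)\le e^{\beta|z-x|}$ in half of the Gaussian exponent.

Put $F(\xi)=\sqrt\tau\,q(t,x+\sqrt\tau\xi)/(C\Phi(x))$. By (\ref{reg}) we can
choose $C$ so that $|F'|$ and the $\frac12$-H\"older seminorm of $F'$ are at most
$1$ on $[-3,3]$. The rescaled slopes $\tau\s/(C\Phi(x))$ of the zeros in $[-1,1]$
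are then at most $1$.

Suppose one of them exceeds $\epsilon\in(0,1)$. By the mean value theorem, an
adjacent nodal interval contains a point of $[-2,2]$ where $|F|$ grows away from
the zero at a rate above $\epsilon$. It continues to grow at rate at least
$\epsilon/2$ over a distance $\epsilon^2/4$. So this nodal interval contains a
point of $[-3,3]$ where $|F|\ge\epsilon^3/8$.

If $N\ge2n$ nodal intervals contain such points, then $n$ of the points lie
within a distance $12n/N$. Lemma \ref{collide} gives
$(\epsilon^3/8)^n\le C_nN^{-n(n-1)/4}$. Each nodal interval has at most two
endpoints, so at most $C_n\epsilon^{-12/(n-1)}$ rescaled slopes exceed
$\epsilon$. Choosing $n$ with $12/(n-1)<\theta$ proves (\ref{local}).
$\blacksquare$

\medskip
Let $L$ be the local time of $Z$ at zero, normalized so that $|Z|-L$ is a
martingale. Define
\[
G_t=|u_{xx}(t,X_t)|,\qquad dA_t=G_t^{-2/3}\one_{\{G_t>0\}}\,dL_t,
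\]
and, for Borel $\psi\ge0$,
\begin{equation}
\K\psi(t,x)=\int_t^T\sum_{z:\,u_x(s,z)=0}
\psi(s,z)\,|u_{xx}(s,z)|^{1/3}\,\varrho(t,x;s,z)\,ds.\label{K}
\end{equation}

\begin{lemma}\label{clock}
We have $dL=G^{2/3}dA$ and $E_{t,x}\int_t^T\psi(s,X_s)\,dA_s=\K\psi(t,x)$.
Moreover $\K\Phi^{2/3}\le C\Phi\tau^{1/6}$, and $\K\psi$ is continuous for $t<T$
if $\psi/\Phi^{2/3}$ is bounded.
\end{lemma}

{\bf Proof.} First let $\psi$ be continuous with compact support in
$(t,T)\times\mathbb R$. The change of variables $c=p(s,z)$ gives
\[
E_{t,x}\frac1{2h}\int\psi\,\one_{\{|Z|<h\}}G^2ds
=\frac1{2h}\int_{-h}^hdc\int ds\sum_{p(s,z)=c}\psi\,|p_x|\,\varrho .
\]
As $h\to0$ the left side tends to $E_{t,x}\int\psi\,dL$. This follows from the
occupation formula, because the local times of $Z$ are continuous in the level
and bounded in $L^2$ on the support of $\psi$ \cite{RY}.

The inner sum on the right is bounded, by (\ref{local}). It is also continuous at
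$c=0$. Indeed, the terms with $|p_x|\le\gamma$ contribute $O(\gamma^{1/2})$
uniformly in $c$, by (\ref{local}) with $\theta=1/2$. After a continuous cutoff,
the other terms form a finite sum that is continuous by the implicit function
theorem. Hence
\[
E_{t,x}\int\psi\,dL=\int ds\sum_{p(s,z)=0}\psi\,|p_x|\,\varrho .
\]
This identity of measures extends to all Borel $\psi\ge0$. It shows that $dL$
does not charge $\{G=0\}$ and gives the formula for $A$.

For $\psi=\Phi^{2/3}$, Lemma \ref{slopes} and (\ref{gauss}) bound the integrand in
(\ref{K}) by
\begin{equation}
C\Phi(x)(T-s)^{-1/3}\big((s-t)^{-1/2}+(T-s)^{-1/2}\big).\label{ui}
\end{equation}
Its integral is $C\Phi(x)\tau^{1/6}$. These bounds are uniformly integrable for
$(t,x)$ in compact subsets of $[0,T)\times\mathbb R$, so continuity follows from
that of $\varrho$. $\blacksquare$

\section{Bounding the holder's loss}\label{bounding}

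The {\em patient rule} with threshold $\epsilon$ mirrors whenever
$\int(aZ)^-ds$, accumulated since the previous mirroring, reaches $\epsilon$.
Rules of this kind are standard in online algorithms \cite{BLS}. Call a time
interval $I$ {\em mixed} if $\int_IZ^+ds\ge\epsilon$ and
$\int_IZ^-ds\ge\epsilon$. Two consecutive completed stages of the rule form a
mixed interval.

Let $\NN_\epsilon$ be the largest number of non-overlapping mixed intervals in
$[t,T]$. Let $\NN_{\epsilon,\Delta}$ be the same count for intervals longer than
$\Delta$.

\begin{lemma}\label{mixed}
With $Q=\Phi(x)\sqrt{T-t}/\epsilon$,
\[
E_{t,x}\NN_\epsilon\le CQ^{1/3},\qquad
E_{t,x}\NN_{\epsilon,\Delta}\le CQ^{1/4}\big((T-t)/\Delta\big)^{1/8}.
\]
\end{lemma}

{\bf Proof.} Assign to each mixed interval the smallest closed dyadic subinterval
of $[t,T]$ containing it. This dyadic interval is mixed, and its midpoint is
interior to the original interval. So non-overlapping intervals have different
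images, and it suffices to count mixed dyadic intervals.

Fix $0<\theta<1/2$. Let $I=[s,s']$ be dyadic, of length $d=2^{-j}(T-t)$, with
$s'<T$. Write $s'-t=id$ and $T-s'=i'd=\tau'$. Since $Z^\pm$ are submartingales,
\[
P_{t,x}(I\text{ mixed}\mid\mathcal F_s)
\le\min\{1,d\,\mu(X_s)/\epsilon\}\le(d\,\mu(X_s)/\epsilon)^\theta,
\qquad \mu(x')=\min_\pm E_{s,x'}Z^\pm_{s'} .
\]
Now $\mu(x')$ is at most the integral of $\varrho(s,x';s',z')|p(s',z')|$ over
those $z'$ with $p(s',z')p(s',x')\le0$. For such a $z'$ with $p(s',z')\neq0$, let
$z$ be the zero of $p(s',\cdot)$ nearest to $z'$ on the segment from $z'$ to $x'$.
Then $|z'-x'|=|z'-z|+|z-x'|$. Also $|p(s',z')|\le\s(z)|z'-z|$ if
$|z'-z|\le\sqrt{\tau'}$. By (\ref{reg}) and (\ref{gauss}),
\[
\mu(x')\le C\sqrt d\sum_z\s(z)\,e^{-c_0(z-x')^2/d}
+\frac{C\Phi(x')}{\sqrt{\tau'}}\,e^{-c_0\tau'/d}.
\]
Raise this to the power $\theta$ term by term and set $x'=X_s$. Gaussian
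convolution gives
\[
E_{t,x}e^{-c_0\theta(z-X_s)^2/d}\le C\,i^{-1/2}e^{-c_1(z-x)^2/(id)}
\]
for some $c_1>0$. Lemma \ref{slopes} with $v=id$ therefore yields
\[
P_{t,x}(I\text{ mixed})\le C\big(\Phi(x)\sqrt d/\epsilon\big)^\theta\,
i'^{\,-\theta}\big(i^{-1/2}+i'^{\,-1/2}\big).
\]
For the interval with $s'=T$, Markov's inequality and (\ref{reg}) give the bound
$C(\Phi(x)\sqrt d/\epsilon)^\theta$. Since $i+i'=2^j$ and $\theta<1/2$, the
expected number of mixed intervals of generation $j$ is at most
\[
C(Q2^{-j/2})^\theta\,2^{j(1/2-\theta)}=CQ^\theta2^{j(1-3\theta)/2}.
\]
For the first claim, sum with $\theta=1/4$ over $2^j\le Q^{2/3}$ and with
$\theta=2/5$ over the other $j$. For the second, sum with $\theta=1/4$ over
$2^j<(T-t)/\Delta$. $\blacksquare$

\begin{theorem}\label{bound}
From every starting point $(t,x)$, in either direction, and for every $M\ge1$,
there is a strategy with at most $M$ mirrorings such that
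\[
\ell(a)\le C\,\Phi(x)\sqrt{T-t}\;M^{-2}.
\]
In particular $V_\infty=e^{-rT}u(0,x_0)$ and $V_\infty-V_M=O(M^{-2})$.
\end{theorem}

{\bf Proof.} We define strategies $\mathcal S_n$, with at most $n$ mirrorings,
for powers of two $n$. Let $\mathcal S_1$ and $\mathcal S_2$ never mirror. For
$n\ge2$, let $\mathcal S_{2n}$ follow the patient rule with
$\epsilon=D\Phi(x)\sqrt{T-t}\,n^{-3}$ until its $n$-th mirroring, at time
$\zeta$, and then start $\mathcal S_n$ from $(\zeta,X_\zeta)$. The constant $D$
will be chosen below.

Let $C_n^*$ be the supremum of $\ell(\mathcal S_n)/(\Phi(x)\sqrt{T-t})$ over
starting points and directions. By (\ref{reg}), $C_1^*$ and $C_2^*$ are finite.
The contribution to $\LL$ before $\zeta\wedge T$ is at most $n\epsilon$ on every
path. By Lemma \ref{mixed},
\[
P_{t,x}(\zeta<T)\le P_{t,x}(\NN_\epsilon\ge n/2)\le CD^{-1/3}.
\]
Cauchy--Schwarz then gives $E^a[\Phi(X_\zeta);\zeta<T]\le CD^{-1/6}\Phi(x)$. By
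the strong Markov property,
\[
C^*_{2n}\le2kDn^{-2}+CD^{-1/6}C^*_n .
\]
Choose $D$ with $CD^{-1/6}\le1/8$. Then
$(2n)^2C^*_{2n}\le8kD+\frac12n^2C^*_n$, so $n^2C_n^*$ is bounded. For general $M$
use the largest power of two not exceeding $M$. The last statement follows
because $\ell\ge0$. $\blacksquare$

\section{Mirror options with a large number of allowed mirrorings}\label{finiteM}

To find the exact constant we need to know how closely the sign of $Z$ can be
followed over a short period, and how mirrorings should be spread over time.

The {\em band rule} of half-width $h$ mirrors whenever $aZ\le-h$. For a time
interval $J$, write $N(J)$, $L(J)$ and $\LL(J)$ for the number of mirrorings and
the increments of $L$ and $\int(aZ)^-dt$. The symbol $o_P$ refers to convergence
in $P$-probability as $M\to\infty$.

\begin{lemma}\label{band}
Let $J=[\zeta,\zeta')$, with stopping times $\zeta\le\zeta'\le T'<T$. Let
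$h=h_0/M$, where $h_0>0$ is $\mathcal F_\zeta$-measurable. Every sequence of
strategies satisfies
\begin{equation}
\int_J(aZ)^-G^2dt+\tfrac23h^3N(J)\ge\tfrac12h^2L(J)-o_P(h^2).\label{bandlow}
\end{equation}
The band rule satisfies
\begin{equation}
hN(J)=\tfrac12L(J)+o_P(1),\qquad
\int_J(aZ)^-G^2dt=\tfrac16h^2L(J)+o_P(h^2).\label{bandup}
\end{equation}
\end{lemma}

{\bf Proof.} Put $\xi=aZ$. Let $w(\xi)=0$ for $\xi\ge0$,
$w(\xi)=\xi^3/3-h^2\xi$ on $[-h,0]$, and $w(\xi)=\frac23h^3$ for $\xi\le-h$.
Between mirrorings, the It\^o--Tanaka formula gives
\[
dw(\xi)=w'(\xi)a\,dZ-\xi^-\one_{\{\xi>-h\}}G^2dt+\tfrac12h^2dL .
\]
By the occupation formula, $\int_J\one_{\{|Z|\le h\}}G^2dt=O_P(h)$. The
stochastic integral thus has quadratic variation $O_P(h^5)$, uniformly over
strategies, and is $o_P(h^2)$. Since $0\le w\le\frac23h^3$, the boundary terms
are $O(h^3)$ and each mirroring lowers $w$ by at most $\frac23h^3$. This proves
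(\ref{bandlow}).

Under the band rule, every mirroring except a possible initial one takes $\xi$
from $-h$ to $h$, and $\xi\ge-h$ throughout. So (\ref{bandlow}) is an equality.
Next apply Tanaka's formula to $\xi^-\in[0,h]$. It has increasing part $\frac12L$,
drops by $h$ at each such mirroring, and has a martingale part with quadratic
variation $O_P(h)$. This gives the first relation in (\ref{bandup}), and the
equality in (\ref{bandlow}) gives the second. $\blacksquare$

\medskip
The allocation of mirrorings is governed by the equation
\begin{equation}
y=\eta+3\,\K(y^{2/3}),\qquad 0\le\eta\le1 .\label{yeq}
\end{equation}
By a solution we mean a Borel function $y\ge0$ with $y/\Phi$ bounded. For
$\eta=0$ the zero function is a solution, so we have to select the largest one.

\begin{lemma}\label{ration}
Equation (\ref{yeq}) has a largest solution $y^\eta$. As $\eta\downarrow0$ it
decreases to $y:=y^0$, and
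\begin{equation}
(\K1)^3\le y\le C\Phi\sqrt\tau.\label{ybounds}
\end{equation}
For $\eta>0$ put
\[
Y_t=y^\eta(t,X_t),\quad R_t=e^{-\int_0^tY^{-1/3}dA},\quad
\lambda_t=R_tY_t^{-1/3},\quad \Xi=\int_0^T\lambda^{-2}dA .
\]
Then $\lambda$ is positive and continuous on $[0,T)$, $\lambda^{-3}$ is a
supermartingale there with initial value $Y_0$, and
\begin{equation}
\int_0^T\lambda\,dA\le1,\qquad Y_0-\eta^{1/3}Y_0^{2/3}\le E\,\Xi\le Y_0.\label{Xi}
\end{equation}
\end{lemma}

{\bf Proof.} By Lemma \ref{clock}, if $D$ is large then every solution is at most
$D\Phi$, and $1+3\K((D\Phi)^{2/3})\le D\Phi$. Iteration from $D\Phi$ therefore
decreases to the largest solution, which is increasing in $\eta$. Its limit as
$\eta\downarrow0$ is a solution for $\eta=0$ that dominates $y^0$, so it equals
$y^0$. If $D(t)$ is the supremum of $y/\Phi$ over times in $[t,T)$, then
$D(t)\le C\tau^{1/6}D(t)^{2/3}$. This is the upper bound in (\ref{ybounds}).

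Let $\eta>0$. By Lemma \ref{clock} and the Markov property, $Y\ge\eta$ is
continuous and
\[
U_t:=Y_t+3\int_0^tY^{2/3}dA=\eta+3E\Big[\int_0^TY^{2/3}dA\,\Big|\,\mathcal F_t\Big].
\]
Since $dR=-\lambda\,dA$, we have $\int_0^T\lambda\,dA=1-R_T\le1$ and
\[
d(\lambda^{-3})=d(YR^{-3})=R^{-3}dU,\qquad
d(YR^{-2})=R^{-2}dU-\lambda^{-2}dA .
\]
So $\lambda^{-3}$ is a positive local martingale, hence a supermartingale. For
localizing times $\zeta_j\uparrow T$ with $\zeta_j<T$,
\[
Y_0=E\int_0^{\zeta_j}\lambda^{-2}dA+E\big[\lambda_{\zeta_j}^{-2}Y_{\zeta_j}^{1/3}\big].
\]
By H\"older's inequality the last term is at most
$Y_0^{2/3}(EY_{\zeta_j})^{1/3}$, and $EY_{\zeta_j}\to\eta$. This proves
(\ref{Xi}).

H\"older's inequality also gives $A_T^3\le\Xi\,(\int\lambda\,dA)^2\le\Xi$. Hence
$(EA_T)^3\le Y_0$. The same argument applies from any starting point, and
$\eta\downarrow0$ gives the lower bound in (\ref{ybounds}). $\blacksquare$

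\begin{lemma}\label{path}
Fix $\eta>0$.

(a) Every sequence of strategies $a^M$, with mirroring dates $t_i<T$, satisfies
\[
24M^2\LL(a^M)+\frac2M\sum_i\lambda_{t_i}^{-3}\ge3\,\Xi-o_P(1).
\]

(b) There are times $T_M<T$ with $T_M\to T$, and strategies $a^M$, such that
\[
N([0,T_M])\le M(1+o_P(1)),\qquad 24M^2\LL([0,T_M])\le\Xi+o_P(1).
\]
\end{lemma}

{\bf Proof.} Fix $T'<T$, $\gamma>0$ and $0<\alpha<1/2$. Divide $[0,T')$ into
intervals $J=[\zeta,\zeta')$, ending each one when $|G-G_\zeta|=\alpha\gamma$ or
$|\lambda/\lambda_\zeta-1|=\alpha$. The partition does not depend on $M$ and is
almost surely finite. So errors $o_P(1)$ on its intervals add up to $o_P(1)$.

Call $J$ {\em regular} if $G_\zeta\ge\gamma$. On such an interval $G/G_\zeta$ and
$\lambda/\lambda_\zeta$ lie in $[1-\alpha,1+\alpha]$, and we set
\begin{equation}
h=\frac{G_\zeta^{2/3}}{2\lambda_\zeta M}.\label{width}
\end{equation}
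On the other intervals $G\le2\gamma$.

(a) On a regular interval, multiply (\ref{bandlow}) by $24M^2/G_\zeta^2$. Using
$dL=G^{2/3}dA$ we obtain
\[
(1+C\alpha)\Big(24M^2\LL(J)+\frac2M\sum_{t_i\in J}\lambda_{t_i}^{-3}\Big)
\ge3\int_J\lambda^{-2}dA-o_P(1).
\]
Sum over the regular intervals, which cover $[0,T')\cap\{G>2\gamma\}$. Since $dA$
is carried by $\{G>0\}$ and $\Xi<\infty$, letting $\alpha,\gamma\to0$ and
$T'\to T$ proves (a).

(b) On regular intervals use the band rule with half-width (\ref{width}). By
(\ref{bandup}),
\[
\frac{N(J)}M\le(1+C\alpha)\int_J\lambda\,dA+o_P(1),\qquad
24M^2\LL(J)\le(1+C\alpha)\int_J\lambda^{-2}dA+o_P(1).
\]
On each other interval restart the patient rule with $\epsilon=M^{-3}$. Let $N'$
be the total number of mirrorings made on these intervals. Their contribution to
$M^2\LL$ is at most $N'/M+o_P(1)$.

It remains to make $N'/M$ small. On each such $J$ the number of mirrorings is at
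most one plus twice the number of non-overlapping mixed subintervals. Fix $D>0$
and let $\Delta=DM^{-2}$. On a mixed interval of length at most $\Delta$, $Z$
reaches both $1/(DM)$ and $-1/(DM)$. The band rule of half-width $1/(DM)$ would
therefore mirror during it. By (\ref{bandup}), $J$ contains at most
$\frac12DML(J)+o_P(M)$ of these short intervals. As $dL\le(2\gamma)^{2/3}dA$ on
$J$,
\[
\frac{N'}M\le\frac2M\NN_{\epsilon,\Delta}+D(2\gamma)^{2/3}A_T+o_P(1).
\]
Lemma \ref{mixed} gives $E\NN_{\epsilon,\Delta}\le C\Phi(x_0)^{1/4}MD^{-1/8}$.

Choose $D$ large, then $\gamma$ and $\alpha$ small, and recall that
$\int\lambda\,dA\le1$. For every $T'<T$ and all large $M$, both inequalities of
(b) then hold on $[0,T']$ up to an arbitrarily small error, outside an event of
arbitrarily small probability. A diagonal choice of the parameters completes the
proof. $\blacksquare$

\medskip
We can now prove the main result.

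\begin{theorem}\label{main}
Let $f$ be Borel and bounded by a polynomial in $S$ and $1/S$, and let
$k=|r-\delta-\sigma^2/2|/\sigma>0$. Let $y$ be the largest solution of
$y=3\K(y^{2/3})$, with $\K$ defined by (\ref{K}). Then
\begin{equation}
\lim_{M\to\infty}M^2\,(V_\infty-V_M)=e^{-rT}\,\frac k{12}\,y(0,x_0).\label{result}
\end{equation}
If $f$ agrees almost everywhere with a monotonic function, then $V_M=V_\infty$
for all $M\ge1$. Otherwise $0<y(0,x_0)<\infty$, and $V_M<V_\infty$ for every $M$.
\end{theorem}

{\bf Proof.} The case of constant $g$ is trivial, so we exclude it. Let
$\ell_M=e^{rT}(V_\infty-V_M)$ and fix $\eta>0$.

{\em Lower bound.} Choose $a^M$ with at most $M$ mirrorings and
$\ell(a^M)\le\ell_M+M^{-3}$. By Theorem \ref{bound} and Lemma \ref{density},
$\Gamma:=\Gamma^{a^M}\to1$. Optional stopping gives
$E[\lambda_{t_i}^{-3};t_i<T]\le Y_0$ for each of the at most $M$ dates. Hence
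\[
\frac{12}kM^2\ell(a^M)=24M^2E[\Gamma\LL]
\ge E\Big[(\Gamma\wedge1)\Big(24M^2\LL+\frac2M\sum_i\lambda_{t_i}^{-3}\Big)\Big]-2Y_0 .
\]
By Lemma \ref{path}(a), Fatou's lemma and (\ref{Xi}),
\[
\liminf\frac{12}kM^2\ell_M\ge3E\,\Xi-2Y_0\ge Y_0-3\eta^{1/3}Y_0^{2/3}.
\]

{\em Upper bound.} The strategies of Lemma \ref{path}(b) can exceed the cap, so
we stop them and keep a reserve. Fix $\alpha>0$ and $D>0$. Follow $a^M$ until the
time $\zeta$, defined as the earliest of $T_M$, its
$\lfloor(1+\alpha)M\rfloor$-th mirroring, and the time when $24M^2\LL([0,t])$
reaches $D$. From $\zeta$ on, use Theorem \ref{bound} with
$\lfloor\alpha M\rfloor$ mirrorings.

The resulting strategy $\hat a^M$ makes at most $(1+2\alpha)M$ mirrorings on
every path. By Cauchy--Schwarz, for large $M$,
\[
\frac{12}kM^2\ell(\hat a^M)\le E\big[\Gamma^{\hat a^M}\,24M^2\LL([0,\zeta])\big]
+C'\alpha^{-2}\big(E[T-\zeta]\big)^{1/2},
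\]
where $C'$ does not depend on $M$, $\alpha$ or $D$. The right side is bounded in
$M$, so Lemma \ref{density} gives $\Gamma^{\hat a^M}\to1$ in $L^1$.

By Lemma \ref{path}(b), $24M^2\LL([0,\zeta])\le\min\{D,\Xi+o_P(1)\}$ and
$\limsup P(\zeta<T_M)\le P(\Xi\ge D)$. Therefore
\[
\limsup\frac{12}kM^2\ell_{\lfloor(1+2\alpha)M\rfloor}
\le E\,\Xi+C'\alpha^{-2}\big(T\,P(\Xi\ge D)\big)^{1/2}.
\]
Let $D\to\infty$ and then $\alpha\to0$. Since $\ell_M$ is non-increasing, we
obtain $\limsup\frac{12}kM^2\ell_M\le Y_0$. Letting $\eta\downarrow0$ in both
bounds proves (\ref{result}).

{\em Positivity.} We have $X_T=x_0+k\int_0^Ta\,dt+B^a_T$. For monotonic $g$ a
constant direction is therefore optimal, as shown in \cite{Manzano}, and this
needs at most one mirroring.

Suppose $g$ is not almost everywhere monotonic. As $u(t,\cdot)\to g$ in
$L^1_{\rm loc}$, there is $t\in(0,T)$ for which $p(t,\cdot)$ takes both signs.
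Since $\varrho>0$, we get $EL_t=E|Z_t|-|EZ_t|>0$. By Lemma \ref{clock},
$\K1(0,x_0)=EA_T>0$, and (\ref{ybounds}) gives $y(0,x_0)>0$. Finally, $\ell_M$ is
non-increasing and positive for large $M$, so it is always positive.
$\blacksquare$

\medskip
The proof also tells the holder what to do. The quantity $MR_t$ plays the role of
the number of mirrorings left. By (\ref{width}), the holder should tolerate a
wrong direction until
\[
|u_x|\approx\frac{|u_{xx}|^{2/3}\,(y^\eta)^{1/3}}{2\,MR_t},
\]
with $\eta$ small. The band widens as the allowance is used up. The patient rule
takes over where $u_{xx}$ is small, and the reserve covers the paths on which the
allowance runs out.

\subsection{The European mirror straddle}

\begin{corollary}
For $f(S)=|S-K|$ and $S_0=K$,
\[
\lim_{T\downarrow0}\;\frac1T\lim_{M\to\infty}M^2(V_\infty-V_M)
=\frac{9\pi}{64}\,K\,\Big|r-\delta-\frac{\sigma^2}2\Big| .
\]
\end{corollary}

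{\bf Proof.} Translate $x$ so that $x_0=0$ and $g(x)=K|e^{\sigma x}-1|$. Brownian
scaling gives a problem with maturity $1$, drift bound $k\sqrt T$ and payoff
$g_T(x)=g(\sqrt Tx)/\sqrt T$, which tends to $K\sigma|x|$. We mark its quantities
with the subscript $T$. Losses scale by $\sqrt T$, so Theorem \ref{main} gives
$y(0,0)=T\,y_T(0,0)$.

The bounds (\ref{hjb}), (\ref{reg}), (\ref{gauss}), (\ref{ui}) and
(\ref{ybounds}) are uniform for $T\le1$. By (\ref{hjb}) and (\ref{reg}),
$u_T\to K\sigma\HH_\tau|x|$ locally uniformly, together with two space
derivatives. The densities $\varrho_T$ are equicontinuous and converge locally
uniformly to the heat kernel.

The derivative of $K\sigma\HH_\tau|x|$ vanishes only at $x=0$, where the second
derivative is $2K\sigma(2\pi\tau)^{-1/2}$. Hence, at each fixed time and for small
$T$, any given compact neighbourhood of $0$ contains exactly one zero of $p_T$,
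and this zero tends to $0$. Distant zeros contribute a uniformly small amount to
the sum in (\ref{K}), by (\ref{gauss}) and Lemma \ref{slopes}. The limiting
operator on the line $x=0$ is
\[
\K_0\psi(\tau)=\frac{(2K\sigma)^{1/3}}{(2\pi)^{2/3}}
\int_0^\tau\frac{\psi(v)\,dv}{v^{1/6}\sqrt{\tau-v}} .
\]
Let $\overline y(\tau)$ and $\underline y(\tau)$ be the upper and lower limits of
$y_T(t,x)$ as $T\to0$ and $(t,x)\to(1-\tau,0)$. Fatou's lemma, the uniform
integrability of (\ref{ui}), and (\ref{ybounds}) give
\[
\overline y\le3\K_0(\overline y^{2/3}),\quad
\underline y\ge3\K_0(\underline y^{2/3}),\quad
\overline y\le C\sqrt\tau,\quad \underline y\ge(\K_01)^3=c_0\tau ,
\]
with constants that may depend on $K$ and $\sigma$. The increasing map
$\psi\mapsto3\K_0(\psi^{2/3})$ sends $c\tau^\nu$ to
$c^{2/3}\omega(\nu)\tau^{(2\nu+1)/3}$, where
\[
\omega(\nu)=3(2K\sigma)^{1/3}(2\pi)^{-2/3}\,
{\rm B}\big(\tfrac{2\nu}3+\tfrac56,\tfrac12\big)
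\]
and ${\rm B}$ is the beta function. Iterating from either bound, the exponents
tend to $1$ and the coefficients tend to $\omega(1)^3$. Since
${\rm B}(\frac32,\frac12)=\pi/2$,
\[
\overline y(\tau)=\underline y(\tau)=\frac{27\pi}{16}K\sigma\tau .
\]
Substituting in (\ref{result}), with $k\sigma=|m|$, proves the claim.
$\blacksquare$

\section{Conclusions and Outlook}\label{conclusions}

We have determined the effect of a large cap on the price of a European mirror
option with any measurable payoff of polynomial growth. At non-critical
volatility there are just two possibilities. Either the payoff is monotonic and
one mirroring suffices, or every cap lowers the price, by an amount asymptotic to
a positive multiple of $M^{-2}$. The second case includes straddles, strangles,
butterflies and range digitals. A dependence on $M$ therefore arises in the
Black--Scholes model itself, without the market imperfections that \cite{Manzano}
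suggests as its source in the monotonic case.

Theorem \ref{bound} holds for each $M$, but we have not made its constant
explicit. Theorem \ref{main} gives the exact constant, but no rate for the
remainder. We expect that rate to depend on the payoff.

We have not treated American exercise, where the mirroring set interacts with the
exercise boundary. Models with several factors also need a new argument, because
Lemma \ref{collide} relies on the ordering of paths on a line.

\begin{thebibliography}{99}

\bibitem{Manzano} J. Manzano, Mirror options, preprint UB-ECM-PF 01/07, arXiv
(July 2001).

\bibitem{APW} H. Ahn, A. Penaud and P. Wilmott, Various passport options and
their valuation, Appl. Math. Finance 6 (1999).

\bibitem{CE} Z. Chen and L. Epstein, Ambiguity, risk, and asset returns in
continuous time, Econometrica 70 (2002).

\bibitem{CLQX} Z. Chen, S. Liu, Z. Qian and X. Xu, Explicit solutions for a class
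of nonlinear backward stochastic differential equations and their nodal sets,
arXiv:2006.00222.

\bibitem{HJ} S. Hamad\`ene and M. Jeanblanc, On the starting and stopping
problem: application in reversible investments, Math. Oper. Res. 32 (2007).

\bibitem{DHP} B. Djehiche, S. Hamad\`ene and A. Popier, A finite horizon optimal
multiple switching problem, arXiv:0707.2663.

\bibitem{Dixit} A. Dixit, Analytical approximations in models of hysteresis,
Rev. Econom. Stud. 58 (1991).

\bibitem{CRT} J. Cai, M. Rosenbaum and P. Tankov, Asymptotic lower bounds for
optimal tracking: a linear programming approach, arXiv:1510.04295.

\bibitem{GL} E. Gobet and N. Landon, Almost sure optimal hedging strategy,
arXiv:1405.4170.

\bibitem{AJK} S. Ankirchner, M. Jeanblanc and T. Kruse, BSDEs with singular
terminal condition and a control problem with constraints, SIAM J. Control Optim.
52 (2014).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
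{\em Linear and Quasi-linear Equations of Parabolic Type}, AMS (1968).

\bibitem{Krylov} N. V. Krylov, {\em Controlled Diffusion Processes}, Springer
(1980).

\bibitem{Aronson} D. G. Aronson, Non-negative solutions of linear parabolic
equations, Ann. Scuola Norm. Sup. Pisa 22 (1968).

\bibitem{HuangJiang} Y. Huang and W. Jiang, The nodal sets of solutions to
parabolic equations, arXiv:2406.05877.

\bibitem{WuZhang} J. Wu and L. Zhang, Backward uniqueness for general parabolic
operators in the whole space, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{EW} S. N. Evans and R. J. Williams, Transition operators of diffusions
reduce zero-crossing, arXiv:math/9801146.

\bibitem{Steinerberger} S. Steinerberger, Lower bounds on nodal sets of
eigenfunctions via the heat flow, arXiv:1301.3371.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, Pacific J.
Math. 9 (1959).

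\bibitem{RY} D. Revuz and M. Yor, {\em Continuous Martingales and Brownian
Motion}, 3rd ed., Springer (1999).

\bibitem{BLS} A. Borodin, N. Linial and M. Saks, An optimal on-line algorithm for
metrical task system, J. ACM 39 (1992).

\end{thebibliography}

\end{document}
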